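\documentclass[12pt,reqno]{article}
\usepackage{mathpazo,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage[round,authoryear]{natbib}
\newcommand{\R}{\mathbb R}
\newcommand{\Y}{\mathcal Y}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\C}{\mathcal C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\uw}{\underline w}
\newcommand{\de}{\mathop{}\!\mathrm d}
\newcommand{\HHI}{\operatorname{HHI}}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{\textbf{\textsc{Organizing Intelligence with General Populations and Whole Firms}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
What happens to organizations of humans and AI when workers come in infinitely many types, firms cannot be split, or AI sits at the coordination threshold? Imas, Koh and Legg (2026) show that equilibria exist and are efficient with finitely many human types, one AI model, a smooth and monotone technology, and fractional firms. We prove their theorem for every population and every compact menu of AI models, assuming only that average product is positive and continuous. With \emph{whole firms} and $K$ human types, an equilibrium still exists but can forgo almost all surplus. A planner restricted to whole firms secures a share $1/(K+2)$ of efficient surplus, and this constant is sharp. Above the coordination threshold, a large market has exactly one whole firm and is asymptotically efficient. At the threshold, which earlier work leaves open, any limiting concentration in $(0,1]$ can occur. Under CES technology, the transition takes place in a window of width inversely proportional to market size, and we compute concentration throughout it.
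\end{abstract}

\section{Introduction}

Which firms form when humans and AI can be organized at any scale, and what do they pay? \citet{IKL}, henceforth IKL, answer with an equilibrium theorem. Their Theorem 1 says that an equilibrium exists, and that equilibria are exactly the efficient industries paired with supporting wages. Their Proposition 3 then derives a phase transition. Let $\gamma^M$ be the exponent with which an AI firm's output grows in its size. As the market grows, firms become negligible if $\gamma^M<1$, and the Herfindahl index tends to one if $\gamma^M>1$.

These results have three limits. First, they allow finitely many human types and one AI model, and restrict the technology in five ways. Second, the number of firms can be fractional. IKL justify this when firms are small, yet their central prediction concerns a firm as large as the market. Third, the threshold $\gamma^M=1$ is excluded. We address all three.

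Theorem~\ref{thm:eq} establishes existence, efficiency and wage support for an arbitrary distribution of human capabilities and an arbitrary compact menu of AI models. Of IKL's five conditions on technology, it keeps only continuity.

Is the same theorem true with whole firms? Theorem~\ref{thm:whole} shows which parts are. With finitely many types, existence does not need fractional firms. Efficiency does: it fails in one of IKL's own calibrations. With countably many types, no production at all may be sustainable. We also find the exact worst-case cost of indivisibility.

Theorem~\ref{thm:phase} sharpens the phase transition on both sides. Below the threshold, equilibria of large markets are competitive at the demand price. Above it, the whole-firm equilibrium is a single firm. Under a condition that CES satisfies, and that cannot be dropped, IKL's theorem then holds for whole firms without change. At the threshold no general prediction is possible. Theorem~\ref{thm:window} resolves the threshold and its neighborhood for CES.

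\section{An illustrative example}\label{sec:example}

We begin with an economy at the threshold in which a negligible share of the workforce sets the number of firms.

\paragraph{The economy.} A profile lists coding, writing and coordination. Humans have profile $(9,1,\frac12)$ and mass $\mu\ge1$. AI has profile $(1,9,1)$ and is in unlimited supply. Each input has resource cost one. In a firm of size $m$ with mean profile $\bar y$, output per worker is
\begin{equation}\label{eq:ex}
 \frac{2}{1/\bar y_1+1/\bar y_2}\,
 \exp\Bigl\{\frac{1-x^2}{2}+2(\bar y_*-1)(1-x)\Bigr\},\qquad x=\frac1{1+m}.
\end{equation}
For an AI-only firm this rises strictly with size toward a finite ceiling. Thus $\gamma^M=1$, and without humans one firm would serve the market.

\paragraph{One human per firm.} At human share $\lambda$, the exponent in \eqref{eq:ex} is $\frac12(1-\lambda)^2-\frac12(x-\lambda)^2$. The best size is therefore $1/\lambda-1$, and a firm of that size employs $1-\lambda$ humans. Humans supply the skill that AI lacks, so equilibrium spreads them evenly across production. As demand grows, $\lambda$ tends to zero. Each firm becomes one human working with ever more AI agents, and the number of firms tends to $\mu$. The Herfindahl index tends to $1/\mu$, although AI alone would be a natural monopoly. Appendix~\ref{app:phase} verifies these claims.

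\paragraph{Related literature.} The model, the equilibrium concept and the link between stability and surplus are due to IKL. We also reuse their devices of shrinking a firm at fixed composition and of bounding industry output by best average product.

Wage support with a continuum of types is a problem of dual attainment. \citet{CGK} study firms that hire measures of workers and choose their size, and obtain dual optimizers for particular classes of convex costs. \citet{DK} obtain Lipschitz prices for Lipschitz objectives. The closest result is that of \citet{BPRS}, who obtain integrable dual optimizers in weak optimal transport under boundedness and continuity conditions. These papers fix a distribution of firms or a total mass of activity. Here entry is free, and the menu of firms is restricted by staffing and by the size of the market. Our removal of the singular part of a price follows \citet{Bewley}.

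The integer problem is familiar from contestable markets \citep{BF,BPW}. Rounding a few fractional activities goes back at least to \citet{Starr}. The inequality in Theorem~\ref{thm:whole}(iii) adapts the standard rounding bound for multidimensional knapsack problems \citep[Chapter 9]{KPP}; we show that it is tight under all of IKL's conditions on technology.

\section{Model}

\subsection{Capabilities and populations}

Profiles $y=(y_1,\dots,y_n,y_*)$ lie in $\Y=[\underline y,\overline y]^{n+1}$, where $\underline y>0$ and $y_*$ is coordination. The human population is any finite Borel measure $\mu$ on $\Y$, with support $\Y^H$ and mass $|\mu|$. Humans have reservation wage $\uw>0$. AI models form a nonempty compact set $\Y^M\subseteq\Y$, and are rented without limit at a continuous rate $r(y)>0$. IKL take $\Y^H$ finite and $\Y^M$ a single point.

\paragraph{Firms and technology.} A firm $f=(m,\nu)$ has size $m\ge0$ and composition $\nu=\nu^H+\nu^M$, a probability measure on the disjoint union $\Y^H\sqcup\Y^M$. Compositions carry the weak topology. Firms with $m=0$ are \emph{atomistic}. Let $\F$ be the closed set of \emph{staffable} firms, those with $m\nu^H\le\mu$. Output is $q(f)=F(m\nu)$, and average product is $a(f)=F(m\nu)/m$.

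\begin{assumption}[Continuity]\label{as:cont}
Average product extends to a strictly positive continuous function on $\R_+\times\Delta(\Y)$.
\end{assumption}

We maintain Assumption~\ref{as:cont} throughout. The next assumption is used only in Section~\ref{sec:industry}.

\begin{assumption}[Power tail]\label{as:tail}
As $m\to\infty$, $F(m\nu)=A(\nu)m^{\gamma(\nu)}[1+o(1)]$ uniformly in $\nu$, with $A>0$ and $\gamma\ge0$ continuous. For some $K_\gamma$, we have $|\gamma((1-\lambda)\nu+\lambda\nu')-\gamma(\nu)|\le K_\gamma\lambda$ for all $\lambda,\nu,\nu'$.
\end{assumption}

IKL impose both assumptions and three more: $F$ has a continuous first variation, $F$ is monotone under first-order stochastic dominance at equal mass, and $a$ is quasiconcave in $m$. We call a technology \emph{regular} if it satisfies all five. Every counterexample below is regular.

Their leading case is the \emph{CES environment}. It has one AI model $y^M$, rented at rate $r$, and
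\[
 a(m,\nu)=L(\bar y)\,(1+m)^{\bar y_*-1}e^{\phi m/(1+m)},\qquad
 L(\bar y)=\Bigl(\frac{\bar y_1^\rho+\bar y_2^\rho}{2}\Bigr)^{1/\rho},
\]
where $\bar y$ is the mean of $\nu$, $\phi>0$ and $\rho<1$. Here $\gamma(\nu)=\bar y_*$. If $1-\phi<\bar y_*<1$, the unique best size is $\phi/(1-\bar y_*)-1$.

\subsection{Demand and resource costs}

Inverse demand $P$ is Lipschitz and decreases strictly until it reaches zero at $D(0)$, where $D$ denotes its inverse. In a market of size $N$, put $P_N(Q)=P(Q/N)$ and $U_N(Q)=\int_0^QP_N$.

A firm's resource cost per worker is $c(f)=\uw\,|\nu^H|+\int r\de\nu^M$, which is at least a constant $c_{\min}>0$. Its \emph{unit cost} is $u(f)=c(f)/a(f)$. Let $\bar c$ be the least unit cost of an atomistic AI-only firm. Like IKL, we assume \emph{viability}, $\bar c<P(0)$, except in Theorem~\ref{thm:eq}.

\subsection{Industry structure}

An industry is a finite measure $\tau$ on $\F$ that records the input used by each kind of firm. On $\{m>0\}$, the measure $\tau/m$ counts firms.\footnote{IKL work with the counting measure and take it to be finite. We require only finite total input, as is needed with infinitely many types. With finitely many types, Lemma~\ref{lem:dual} shows that efficient surplus is the same under both conventions.} Output, cost and human employment are
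\[
 Q(\tau)=\int a\de\tau,\qquad C(\tau)=\int c\de\tau,\qquad H(\tau)=\int\nu^H\de\tau.
\]
``Every active firm'' means $\tau$-almost every firm. Put $\F_Q=\{f\in\F:q(f)\le Q\}$. An industry is \emph{feasible} if $Q(\tau)<\infty$, $H(\tau)\le\mu$, and every active firm lies in $\F_{Q(\tau)}$. It is \emph{whole} if its restriction to $\{m>0\}$ equals $\sum_km_k\delta_{f_k}$ for a finite or countable list of firms $f_k=(m_k,\nu_k)$.

Surplus is $\W_N(\tau)=U_N(Q(\tau))-C(\tau)$. Let $\W_N^*$ be its supremum over feasible industries, and $\W_N^\Z$ its supremum over feasible whole industries. An industry attaining $\W_N^*$ is \emph{efficient}. Let $\C(Q)$ be the least cost of a feasible industry with output $Q$. Concentration is measured by
\[
 \HHI(\tau)=\frac1{Q(\tau)^2}\int q\,a\de\tau,
\]
the sum of squared market shares.

\section{Equilibrium and efficiency}

\subsection{Equilibrium}

A wage schedule is a $\mu$-integrable Borel function $w:\Y^H\to[\uw,\infty]$. The bill per worker is $b_w(f)=\int w\de\nu^H+\int r\de\nu^M$. A price $p\ge0$ and a schedule $w$ \emph{support} a feasible industry $\tau$ if:
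\begin{enumerate}[(a)]
\item \textbf{No entry.} $p\,a(f)\le b_w(f)$ for every $f\in\F_{Q(\tau)}$.
\item \textbf{Zero profit.} Equality holds for every active firm.
\item \textbf{Scarcity.} $\int(w-\uw)\de(\mu-H(\tau))=0$.
\end{enumerate}
We admit the empty industry, which $(0,\uw)$ supports.

A contract consists of a supported industry, its prices, and balanced transfers that give consumers, workers and an organizer at least their outside options. It is stable if no other contract preserves the payoffs of consumers and workers while paying a new organizer a positive amount. The pair $(\tau,w)$ of a stable contract is an \emph{equilibrium} (IKL, Appendix B). In a \emph{whole-firm equilibrium}, the contract and all its challengers must use whole industries.

Payoffs in a contract sum to $\W_N(\tau)$. A challenger with more surplus can thus match every payoff and keep the difference. If there is no such challenger, giving all surplus to consumers is stable. Hence:
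\begin{equation}\label{eq:E}
\parbox{.85\textwidth}{$(\tau,w)$ is an equilibrium if and only if some $(p,w)$ supports $\tau$ and no supported industry has higher surplus.}
\end{equation}
The same holds for whole-firm equilibria, with both industries required to be whole.

\subsection{Efficiency and wages}

\begin{theorem}[Equilibrium for every population]\label{thm:eq}
Under Assumption~\ref{as:cont} alone, an efficient industry exists and every efficient industry is supported. A pair $(\tau,w)$ is an equilibrium if and only if $\tau$ is efficient and is supported by $(p,w)$ for some $p\ge0$. In particular, an equilibrium exists. Under viability its output is positive.
\end{theorem}

With finitely many types, wages are the multipliers of a finite-dimensional program. In general two obstacles arise. A multiplier on human supply may be only finitely additive. And an atomistic entrant may hire from a null set of types, so wages must deter entry at every profile. Continuity of average product overcomes both. Proofs of all results are in Appendix~\ref{app}.

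\subsection{Whole firms}

\begin{theorem}[Equilibrium with whole firms]\label{thm:whole}\leavevmode
\begin{enumerate}[(i)]
\item \textbf{Existence.} A whole-firm equilibrium exists. Its industries are those that maximize surplus among feasible whole industries with $C(\tau)=\C(Q(\tau))$. With finitely many human types, its output is positive. There is a CES economy with countably many types in which its output is zero.
\item \textbf{Inefficiency.} There is a CES economy with one human type in which whole-firm equilibrium surplus is bounded in $N$, while $\W_N^\Z$ grows linearly.
\item \textbf{The cost of indivisibility.} With $K$ human types, $\W_N^*\le(K+2)\W_N^\Z$. For every $K\ge1$, no smaller constant works, even for regular technologies with one AI model.
\end{enumerate}
\end{theorem}

The economy in part (ii) is the separate-production calibration in IKL's Section 5.3. It has fifty humans, who work best in firms of four. At any large output, prices can support only an industry with twelve and a half human firms. A whole-firm equilibrium therefore cannot grow with demand. The failure lies in the requirement of exact price support, since the next theorem shows that a planner loses only a bounded amount in this economy.

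\section{Equilibrium industry structures}\label{sec:industry}

\subsection{The phase transition}

Under Assumption~\ref{as:tail}, define
\[
 \gamma^M=\max_{\nu\in\Delta(\Y^M)}\gamma(\nu),\qquad
 \bar A=\max\bigl\{A(\nu)c(\nu)^{-\gamma^M}:\nu\in\Delta(\Y^M),\ \gamma(\nu)=\gamma^M\bigr\}.
\]
The lowest limiting unit cost of a very large AI firm, $p_\infty$, is $\infty$, $1/\bar A$ or $0$ according as $\gamma^M$ is below, at or above one. Let $p_0\le p_\infty$ be the infimum of unit cost over all AI-only firms. The following three cases are exhaustive.

\begin{theorem}[Market structure in every regime]\label{thm:phase}
Suppose Assumption~\ref{as:tail} holds.
\begin{enumerate}[(i)]
\item \textbf{Replication.} Let $p_0<p_\infty$, as is the case if $\gamma^M<1$. Firm sizes are bounded uniformly over $N$, equilibria and whole-firm equilibria. For large $N$, every equilibrium industry is supported at the demand price $P_N(Q)$, with wages at which no firm in $\F$ is profitable. With finitely many human types, $\W_N^*-\W_N^\Z$ is bounded, and so are firm sizes in whole industries attaining $\W_N^\Z$.
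\item \textbf{Monopoly.} Let $\gamma^M>1$.
\begin{enumerate}[(a)]
\item In equilibrium, $q(f)/Q\to1$ uniformly over active firms. In whole industries attaining $\W_N^\Z$, the largest market share tends to one.
\item For large $N$, every whole-firm equilibrium consists of exactly one firm. Its surplus is $\W_N^*-o(N^{1/\gamma^M})$.
\item Suppose that $\min\{u(f):f\in\F,\ q(f)=q\}$ is eventually strictly decreasing in $q$, as it is under CES. For large $N$, every equilibrium has $\HHI=1$, we have $\W_N^\Z=\W_N^*$, and the whole-firm equilibria are exactly the efficient whole industries with their supporting wages. For regular technologies, the extra condition cannot be dropped.
\end{enumerate}
\item \textbf{The threshold.} In the remaining case, $\gamma^M=1$ and $p_0=p_\infty$, the technology does not determine concentration. The economy of Section~\ref{sec:example} is regular, belongs to this case, and has $\HHI\to1/\mu$ in equilibrium for every $\mu\ge1$.
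\end{enumerate}
\end{theorem}

IKL's concentration result leaves room for a fringe of small firms with a vanishing share. Part (ii) rules out any fringe. It also shows that the loss from whole firms is negligible even against production cost, which is of order $N^{1/\gamma^M}$.

\subsection{Crossing the threshold}

Part (iii) shows that a prediction at the threshold needs more structure. We now give one for CES, and follow concentration as AI coordination approaches one.

\begin{theorem}[The transition window]\label{thm:window}
Consider the CES environment with any population $\mu$ and $\underline y<1<\overline y$. Fix AI competence and $t\in\R$, and let $y_*^M=1-t/N$. Put
\[
 A=e^\phi L(y^M),\qquad T=\frac{t\,D(r/A)}{A},\qquad B=\int(y_*-1)_+\de\mu .
\]
If $T\le\phi$, let $s=x=1$. If $T>\phi$, let $s=\phi/T$ and $x=\min\{1,\hat x\}$, where $\hat x\ge s$ solves $\hat x\log(\hat x/s)=B/T$. Along every sequence of equilibria,
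\[
 \HHI\longrightarrow x^2+(1-x)s .
\]
In particular, $\HHI\to1$ at $y_*^M=1$.
\end{theorem}

The limit describes a leader with share $x$ and AI followers with share $s$ each. The leader hires the humans whose coordination exceeds one. If there are none, the limit is simply $s$. It tends to zero as $t\to\infty$ and equals one for small positive $t$. The whole transition thus occurs within a distance of order $1/N$ from the threshold, and is complete before AI reaches it.

\section{Conclusion}

The equivalence of equilibrium and efficiency needs no finiteness, smoothness or monotonicity. It does need divisible firms, and it needs them in the fragmented regime, where they might seem harmless. In the concentrated regime, whole firms confirm the prediction of monopoly.

Two questions remain open. We have not characterized the infinite populations for which a whole-firm equilibrium produces. Nor do we have an exactly efficient equilibrium concept with linear wages for whole firms below the threshold.

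\appendix
\section{Omitted Proofs}\label{app}

To \emph{shrink} a firm to output $Q'<q(f)$ is to reduce its size, at fixed composition, to the smallest size that produces $Q'$. This size exists by continuity and is lower semicontinuous in the composition, hence Borel. Shrinking preserves staffability.

\subsection{Equilibrium and efficiency}

\begin{lemma}[Attainment]\label{lem:att}
The minimum $\C(Q)$ is attained, and $\C$ is Lipschitz and strictly increasing. For each $b$, the feasible whole industries with $C\le b$ form a weakly compact set on which $Q$ and $C$ are continuous. Both $\W_N^*$ and $\W_N^\Z$ are attained, and efficient output is at most $ND(0)$.
\end{lemma}

\begin{proof}
\textbf{Step 1: compactness.} A feasible industry with $C\le b$ has mass at most $I=b/c_{\min}$. Its firms with $m>2I$ have $a\le Q/(2I)$, so they supply at most half of output. Therefore $Q\le\bar Q:=2I\max_{m\le2I}a$. If the industry is whole, its firms have $m\le I$. If instead its firms have $u\le\bar c$, they have $m\le\bar c\bar Q/c_{\min}$.

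In either case the industries live on a fixed compact set of firms, where $Q$, $C$ and $H$ are weakly continuous. The conditions $H(\tau)\le\mu$ and $\int(q-Q(\tau))_+\de\tau=0$ are closed. So is wholeness: the measures $\tau/m$ converge vaguely on $\{m>0\}$, and vague limits of point measures are point measures. This proves compactness. Industries with nonnegative surplus have $C\le U_N(\infty)$, so $\W_N^\Z$ is attained. Firms with $u>\bar c$ can be replaced by atomistic AI with the same output, lower cost and no humans, so $\C(Q)$ is attained.

\textbf{Step 2: the cost function.} Let $Q'<Q$. Adding atomistic AI gives $\C(Q)\le\C(Q')+\bar c(Q-Q')$. Conversely, take a minimizer at $Q$ and shrink every firm with $q>Q'$ to output $Q'$, keeping the number of firms. Each firm retains at least the fraction $Q'/Q$ of its output, so the industry can then be scaled down to output exactly $Q'$. At least one of these two operations strictly lowers cost, so $\C(Q')<\C(Q)$. Hence $U_N-\C$ is continuous and strictly decreasing beyond $ND(0)$, and attains its maximum.
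\end{proof}

\begin{lemma}[Duality]\label{lem:dual}
A feasible industry is supported if and only if $C(\tau)=\C(Q(\tau))$. With $K$ human types, every output has a cost minimizer with at most $K+1$ kinds of firm.
\end{lemma}

\begin{proof}
Put $Q=Q(\tau)$; the case $Q=0$ is trivial. Suppose $(p,w)$ supports $\tau$. For every feasible $\tau'$ with output $Q$, conditions (b) and (c) give
\begin{equation}\label{eq:gap}
 C(\tau')-C(\tau)=\int(b_w-pa)\de\tau'+\int(w-\uw)\de(\mu-H(\tau')).
\end{equation}
Both terms are nonnegative, so $\tau$ minimizes cost. For the converse, we find a multiplier, remove its singular part, and choose a version that deters all entrants.

\textbf{Step 1: a multiplier.} For $x\ge0$ and $h\in L^\infty_+(\mu)$, let $V(x,h)$ be the infimum of cost over finite measures on $\F_Q$ with output $x$ and employment at most $h\mu$. Then $V$ is convex, positively homogeneous and nonincreasing in $h$. Also $0\le V(x,h)\le\bar cx$ and $V(Q,1)=\C(Q)$. The point $(Q,1)$ is interior in the norm of $\R\times L^\infty$, so $V$ is continuous there and has a subgradient $(p,-\xi)$. Monotonicity gives $\xi\ge0$. Homogeneity gives
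\[
 V(x,h)\ge px-\xi(h),\qquad \C(Q)=pQ-\xi(1),
\]
so $p>0$. Applied to one unit of input, this yields
\begin{equation}\label{eq:xi}
 p\,a(f)\le c(f)+\xi(g)\qquad\text{if $f\in\F_Q$ and $\nu^H=g\mu$ with $g$ bounded.}
\end{equation}

\textbf{Step 2: removing the singular part.} By \citet{YH}, a positive functional on $L^\infty(\mu)$ can be written as $\xi(g)=\int\omega g\de\mu+\xi_s(g)$. Here $\omega\in L^1_+(\mu)$, $\xi_s\ge0$, and there are sets $E_k$ with $\mu(E_k)\to0$ such that $\xi_s(g)=0$ whenever $g$ vanishes on $E_k$.

Take $f$ as in \eqref{eq:xi} and dismiss its humans in $E_k$. The resulting staffable firm has size $\theta_km$, where $\theta_k=1-\nu^H(E_k)\to1$, and converges to $f$. If its output exceeds $Q$, shrink it to output $Q$; its average product is then at least $Q/m\ge a(f)$. In both cases we get $f_k\in\F_Q$ with $\liminf a(f_k)\ge a(f)$. By \eqref{eq:xi}, $p\,a(f_k)\le[c(f)+\int\omega\de\nu^H]/\theta_k$. Therefore
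\begin{equation}\label{eq:om}
 p\,a(f)\le c(f)+\int\omega\de\nu^H .
\end{equation}
This covers every firm in $\F_Q$ of positive size, since staffability gives $g\le1/m$.

\textbf{Step 3: atomistic entrants.} For $y\in\Y^H$, let $\mu_{y,k}$ be $\mu$ conditioned on the open ball of radius $1/k$ around $y$. Define the Borel function
\[
 w(y)=\uw+\limsup_k\int\omega\de\mu_{y,k}.
\]
By the Lebesgue--Besicovitch differentiation theorem, $w=\uw+\omega$ almost everywhere. So (a) holds for firms of positive size.

Suppose an atomistic firm has a finitely supported composition. Replace each human atom $\delta_y$ by $\mu_{y,k}$. The new compositions have bounded human density and converge weakly to the original one. Applying \eqref{eq:om} and taking the upper limit gives (a). Finally, take any composition $\nu$ with a finite bill, and sample from it independently. Almost surely the empirical measures converge weakly to $\nu$, and their bills converge to that of $\nu$ by the strong law of large numbers. Continuity of $a$ gives (a) for $(0,\nu)$.

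\textbf{Step 4: the remaining conditions.} We now have
\[
 C(\tau)=\int b_w\de\tau-\int\omega\de H(\tau)\ge pQ-\int\omega\de\mu\ge pQ-\xi(1)=\C(Q).
\]
If $\tau$ minimizes cost, equality holds throughout, which gives (b) and (c).

With $K$ types, $(Q,H(\tau))\in\R^{K+1}$ lies in the convex cone generated by the vectors $(a(f),\nu^H)$ of zero-profit firms in $\F_Q$. By Carath\'eodory's theorem, $K+1$ of them suffice. The industry they form is supported by the same prices, so it minimizes cost.
\end{proof}

We will use one consequence of (a) and (b) repeatedly. In a supported industry with output $Q$,
\begin{equation}\label{eq:up}
 u(f)\le p\le u(f')\qquad\text{for active $f$ and AI-only $f'\in\F_Q$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:eq}]
An efficient industry exists by Lemma~\ref{lem:att}. Every efficient industry minimizes cost at its output, so it is supported by Lemma~\ref{lem:dual}. The highest surplus of a supported industry is thus $\W_N^*$, and \eqref{eq:E} gives the characterization. Under viability, a small amount of atomistic AI yields positive surplus.
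\end{proof}

\subsection{Whole firms}

\begin{proof}[Proof of Theorem~\ref{thm:whole}]
\textbf{Step 1: existence.} By Lemma~\ref{lem:dual}, the supported whole industries are those with $C=\C(Q)$. By Lemma~\ref{lem:att}, those that also have $C\le U_N(\infty)$ form a compact set. It contains the empty industry. Surplus attains its maximum there, and \eqref{eq:E} applies.

Suppose there are finitely many types, with masses $\mu_i>0$. Choose $Q_0>0$ with $P_N(Q_0)>\bar c$ and $\bar cQ_0/c_{\min}\le\min_i\mu_i$. Let $f$ minimize $u$ on $\F_{Q_0}$; the minimum exists because $u\le\bar c$ bounds size. If $f$ has positive size, operate one copy. If it is atomistic, operate it to produce $Q_0$, which needs input at most $\min_i\mu_i$. In both cases the industry is whole, feasible, supported by $(u(f),\uw)$, and has positive surplus.

\textbf{Step 2: countably many types.} Take CES with $\phi=\frac12$, $r=\uw=1$ and $P(0)>\frac87$. Type $k\ge0$ has profile $(1-v_k,1-v_k,\frac12+v_k)$, where $v_k=2^{-k-3}$. Type $0$ is the AI. Type $k\ge1$ is human, with mass $\frac52m_k$, where $m_k=2v_k/(1-2v_k)$.

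A firm in which $v$ has mean $v\in[0,\frac18]$ has best size $2v/(1-2v)$ and best average product $\bar a(v)=(1-v)e^v(1-2v)^{1/2-v}$. On this interval,
\[
 (\log\bar a)'=-\frac1{1-v}-\log(1-2v)<0,\qquad
 (\log\bar a)''=\frac2{1-2v}-\frac1{(1-v)^2}>0.
\]
So $\bar a$ is strictly decreasing and strictly convex. By Jensen's inequality, output is at most $\sum_k\bar a(v_k)I_k$, where $I_k$ is the input of type $k$. Equality holds only if every active firm has a single type and its best size.

Given $Q>0$, this bound reaches $Q$ with least input by using all of the types above some $j\ge0$, and a positive amount of type $j$. That plan is feasible. Indeed $m_k/m_{k+1}\le\frac73<\frac52$, so one firm of type $k\ge j$ produces less than all firms of type $k+1$ together. Every cost minimizer therefore has exactly $\frac52$ firms of each type $k>j$. No whole industry with positive output is supported.

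\textbf{Step 3: inefficiency.} Take CES with $\phi=1$, $r=\uw=1$, $P(Q)=(2-Q/100)_+$, fifty humans with profile $(1,1,.8)$, and AI with profile $(1,1,.4)$. At mean coordination $z$, best size is $z/(1-z)$ and best average product is $\bar a(z)=e^z(1-z)^{1-z}$. This is strictly increasing and strictly convex. As in Step 2, every cost minimizer with $Q>50\,\bar a(.8)$ puts all humans in human-only firms of size four, of which there are $12.5$. So whole-firm equilibrium output is at most $50\,\bar a(.8)$. Atomistic AI alone earns surplus proportional to $N$.

\textbf{Step 4: the bound.} Take an efficient $\tau$ with at most $K+1$ kinds of firm and output $Q$. Define the linear functional $\ell(\tau')=Q(\tau')U_N(Q)/Q-C(\tau')$. Concavity of $U_N$ gives $\W_N(\tau')\ge\ell(\tau')$ whenever $Q(\tau')\le Q$, with equality at $\tau$. Round the firm counts down, and write $\tau=\tau_0+\sum_j\theta_jm_j\delta_{f_j}$ with $\tau_0$ whole and $0\le\theta_j<1$. The industry $\tau_0$ and each single firm $m_j\delta_{f_j}$ are feasible, whole, and produce at most $Q$. So $\W_N^*=\ell(\tau)\le(K+2)\W_N^\Z$.

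\textbf{Step 5: sharpness.} Let $N=1$, $r=\uw=1$, and give each human type mass one. Fix a small $\varepsilon>0$, put $d=1/\varepsilon$, and let $\delta>0$ be much smaller than $\varepsilon$. Demand is piecewise linear through $(0,1+\delta^2)$, $(d,1)$ and $(d+1,0)$.

For $j=1,\dots,K$, firm $f_j$ employs one unit of type $j$, $\varepsilon$ of each other human type, and no AI. Firm $f_0$ employs $\varepsilon$ of each human type and enough AI to have size $d/2+1$. Let $m_j$ be the size of $f_j$ and $\lambda^j\in\R^K$ its vector of human shares. Let average product be
\[
 G(m,\lambda)=1+\delta\sum_{j=0}^K\beta_j(m)\chi_j(\lambda)/m_j .
\]
Here $\beta_j$ and $\chi_j$ are smooth bumps with values in $[0,1]$, equal to one at $m_j$ and $\lambda^j$. Each $\beta_j$ is single-peaked, and the $\chi_j$ have disjoint supports. Call a firm \emph{special of kind $j$} if $\beta_j\chi_j>0$. Take the bumps so narrow that its size and inputs are within $\varepsilon/3$ of those of $f_j$. A special firm produces at most $m+\delta(1+\varepsilon)$, and any other firm has average product one.

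A special firm of kind $j\ge1$ and any second special firm together need more than one unit of type $j$. Two firms of kind $0$ cost more than $d+2-\varepsilon$, which exceeds $U_1(\infty)$. So a whole industry with positive surplus has at most one special firm. Since $U_1(Q)-Q\le\delta^2d$, we get $\W_1^\Z\le\delta(1+\varepsilon)+\delta^2d$.

Now use $2\theta$ copies of $f_0$ and $\theta$ copies of each other $f_j$. For a suitable $\theta=1-O(\varepsilon)$, this industry is feasible and has $Q\le d$. Its surplus is at least $Q-C=\theta(K+2)\delta$. Letting $\delta\to0$ and then $\varepsilon\to0$ sends the ratio to $K+2$.

It remains to realize $G$ by a regular technology. Give the $K$ human types and the AI distinct profiles with a common coordinate sum $s_0$. Choose smooth functions $e_i$ on $\Y$, equal to one at human type $i$ and zero at the other $K$ profiles. Set
\[
 a(m,\nu)=G\Bigl(m,\bigl(\textstyle\int e_i\de\nu\bigr)_{i\le K}\Bigr)
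 \exp\Bigl\{\Lambda\int\bigl(y_1+\dots+y_n+y_*-s_0\bigr)\de\nu\Bigr\}.
\]
The exponential is one for every firm in the economy. This technology is smooth, is quasiconcave in size, and has $\gamma\equiv1$. The gradient of $\log G$ is bounded. So for large $\Lambda$, the first variation of $\log a$ in $\nu$ is an increasing function of $y$. Integrating along the segment between two compositions gives monotonicity under stochastic dominance.
\end{proof}

\subsection{Industry structure}\label{app:phase}

\begin{proof}[Proof of Theorem~\ref{thm:phase}]
Viability makes $\W_N^\Z$ grow linearly, and $\W_N\le P(0)Q$. So output diverges in efficient industries and in those attaining $\W_N^\Z$.

\textbf{Step 1: large firms.} Uniformly over staffable firms, as $m\to\infty$,
\begin{equation}\label{eq:tail}
 q(f)\le[\bar A+o(1)]\,(m\,c(f))^{\gamma^M},
\end{equation}
with asymptotic equality for the AI composition that defines $\bar A$. To see this, take staffable firms with $m\to\infty$. Their human share is at most $|\mu|/m$. So $\gamma(\nu)\le\gamma^M+K_\gamma|\mu|/m$, and along a subsequence $\nu\to\nu_\infty\in\Delta(\Y^M)$. Now
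\[
 q/(mc)^{\gamma^M}=A(\nu)c(\nu)^{-\gamma^M}m^{\gamma(\nu)-\gamma^M}[1+o(1)].
\]
The power of $m$ has upper limit at most one, and tends to zero unless $\gamma(\nu_\infty)=\gamma^M$. This proves \eqref{eq:tail}.

\textbf{Step 2: replication.} Choose an AI-only firm $f_1$ and a number $p_2$ with $p_1:=u(f_1)<p_2<p_\infty$. By \eqref{eq:tail}, there is $\bar m$ such that all staffable firms larger than $\bar m$ have $u>p_2$. Let $\bar q$ bound the output of firms with $m\le\bar m$. By \eqref{eq:up}, a supported industry with $Q\ge q(f_1)$ has $p\le p_1$, so its firms have $m\le\bar m$. If $Q<q(f_1)$, they have $m\le\bar c\,q(f_1)/c_{\min}$.

Let $Q>\bar q$ be an efficient output, and define $V$ as in Lemma~\ref{lem:dual}. Firms larger than $\bar m$ can be replaced by copies of $f_1$, so $V(x,1)=\C(x)$ for all $x\ge\bar q$. Efficiency then makes $P_N(Q)$ a subgradient of the convex function $V(\cdot,1)$ at $Q$. The directional derivative of $V$ at $(Q,1)$ is continuous and sublinear. By the Hahn--Banach theorem, $P_N(Q)$ is therefore the first coordinate of a subgradient of $V$. The proof of Lemma~\ref{lem:dual} gives supporting wages at $p=P_N(Q)$. Firms outside $\F_Q$ have $u>p_2>p$, so they are unprofitable too.

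With $K$ types, round down the firm counts of an efficient industry with at most $K+1$ kinds, and replace the lost output by atomistic AI. For large $N$ this gives $\W_N^*-\W_N^\Z\le(K+1)\bar c\bar q$. If a whole industry $\tau'$ attains $\W_N^\Z$, the same constant bounds $C(\tau')-\C(Q(\tau'))$. Apply \eqref{eq:gap} at prices supporting a cost minimizer at $Q(\tau')$. A firm in $\tau'$ of size $m>\bar m$ contributes at least $m\,c_{\min}(1-p_1/p_2)$ to the right side. So sizes in $\tau'$ are bounded.

\textbf{Step 3: monopoly.} Put $\alpha=1/\gamma^M<1$ and $u_*(Q)=\bar A^{-\alpha}Q^{\alpha-1}$. By Step 1 and continuity, some AI-only firm produces exactly $Q$ at unit cost $[1+o(1)]u_*(Q)$. We claim that, for staffable firms and $Q\to\infty$,
\begin{equation}\label{eq:big}
 u(f)\le[1+o(1)]u_*(Q)\quad\Longrightarrow\quad q(f)\ge[1-o(1)]Q .
\end{equation}
Indeed, $u(f)\to0$ forces $m\to\infty$. Then \eqref{eq:tail} gives $u(f)\ge[1-o(1)]u_*(q(f))$, and the claim follows since $\alpha<1$.

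By \eqref{eq:up}, claim \eqref{eq:big} applies to every active firm of a supported industry with large output. It follows also that $\C(Q)\sim Q\,u_*(Q)$. A whole industry attaining $\W_N^\Z$ costs no more than the single AI firm with the same output, so \eqref{eq:big} applies to one of its firms. This proves (a).

Let $Q_N$ be efficient and fix $\varepsilon>0$. Let $f$ minimize $u$ on $\F_{(1+\varepsilon)Q_N}$. By \eqref{eq:big}, $q(f)\ge Q_N$ for large $N$. One copy of $f$ is a whole industry supported by $(u(f),\uw)$, so its cost is $\C(q(f))$. Its surplus falls short of $\W_N^*$ by at most
\[
 \C((1+\varepsilon)Q_N)-\C(Q_N)\le[\varepsilon+o(1)]\,\C(Q_N)=\varepsilon\,O(N^\alpha).
\]
As $\varepsilon$ is arbitrary, whole-firm equilibria lose $o(N^\alpha)$, and so their output diverges. By \eqref{eq:big}, each of their active firms supplies more than half of output. There is thus exactly one, which proves (b).

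Under the condition in (c), a firm with $Q/2<q(f)<Q$ has strictly higher unit cost than the best firm with output $Q$. That best firm is a feasible industry by itself. So every active firm of an efficient industry has $q(f)=Q$, and the best firm alone is efficient. The conclusions of (c) follow from \eqref{eq:E}.

Under CES, add AI to a large staffable firm. Its output has elasticity $\gamma^M+O(\log m/m)$ in size, and its total cost has elasticity $1+O(1/m)$. Unit cost therefore falls strictly as output rises, which gives the condition.

\textbf{Step 4: the condition cannot be dropped.} Let $a(m,\nu)=g(m)e^{\bar y_1-1}$. Here $g$ is smooth and nondecreasing, $g(0)=1$, $g(m)/m\to1$, and $g=4^k$ on $J_k=[4^k,(1+1/k)4^k]$ for $k\ge1$. This is regular, with $\gamma\equiv2$. Humans have mass one and $y_1=2$, AI has $y_1=1$, $r=\uw=1$, and $P(Q)=(2-Q)_+$. Take $2N=(1+\frac1{2k})16^k$ with $k$ large.

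At an efficient output $Q$, copies of an AI firm add output at unit cost $O(4^{-k})$. So $P_N(Q)=O(4^{-k})$ and $Q=2N[1-O(4^{-k})]$. A single firm producing $Q$ then has $m=(1+\frac1{2k})4^k+O(1)$, which is interior to $J_k$.

Suppose this firm is efficient, and hence supported. It employs all humans, since otherwise swapping AI for humans and then shrinking would lower cost. Its output is thus $4^kme^{1/m}$, and the marginal product of AI is $4^ke^{1/m}(1-1/m)<4^k$. By \eqref{eq:up}, applied to the AI firm of size $4^k$, we have $p\le4^{-k}$. A firm with slightly less AI then earns a profit, a contradiction. So no single firm is efficient. By (b), whole-firm equilibria are inefficient. Also $\HHI<1$ in every equilibrium, because $\HHI=1$ would make an active firm efficient by itself.

\textbf{Step 5: the threshold.} Consider \eqref{eq:ex}, with $P(0)>5/9$ for viability. It is smooth, is increasing in each mean capability, has an exponent concave in $x$, and has $\gamma\equiv1$. So it is regular. AI-only average product increases with size, so $p_0=p_\infty$. Best average product at human share $\lambda$ is
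\[
 \bar a(\lambda)=\tfrac15\bigl[9+64\lambda(1-\lambda)\bigr]e^{(1-\lambda)^2/2}.
\]
We have $\bar a'(0)>0$, and $\bar a$ is strictly concave because
\begin{align*}
 5e^{-(1-\lambda)^2/2}\,\bar a''
 &=-128-128(1-\lambda)(1-2\lambda)+\bigl[1+(1-\lambda)^2\bigr]\bigl[9+64\lambda(1-\lambda)\bigr]\\
 &\le-128+16+50<0 .
\end{align*}
An industry with total input $I$, of which $h$ is human, costs $I$ and produces at most $I\bar a(h/I)$. Equality requires every active firm to have share $h/I$ and its best size. The bound increases strictly in $I$. For large $I$ it also increases strictly in $h\in[0,\mu]$. So for large $Q$ it is reached most cheaply at $h=\mu$, with $I\bar a(\mu/I)=Q$.

Put $\lambda=\mu/I$. Equality in the bound calls for $\mu/(1-\lambda)>1$ identical firms, each with $1-\lambda<\mu$ humans. This industry is feasible, so it is the unique cost minimizer. Hence $\HHI=(1-\lambda)/\mu\to1/\mu$.
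\end{proof}

\subsection{The transition window}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
We bound the number of firms, expand the cost of a large firm, and compare the equilibrium with an industry made of a leader and followers. Cost minimizers with $Q\le ND(0)$ have $u\le\bar c$, so their total input and firm sizes are $O(N)$. All estimates below are uniform over such firms.

\textbf{Step 1: few firms.} A staffable firm with human share $\lambda$ has
\begin{equation}\label{eq:loga}
 \log\frac aA=-\frac\phi{1+m}+\log\frac{L(\bar y)}{L(y^M)}+(\bar y_*-1)\log(1+m).
\end{equation}
The last two terms are $O((\lambda+1/N)(1+\log(1+m)))$. They are bounded, since $\lambda m\le|\mu|$. So $a$ is bounded, and
\[
 \frac aA\le1-\frac{1-e^{-\phi}}{1+m}+O\bigl((\lambda+1/N)\log N\bigr).
\]
Integrate this against a cost minimizer with total input $I$. Its cost is $rI+O(1)$, while \eqref{eq:loga} shows that one AI firm produces $Q$ at cost $rQ/A+O(\log N)$. We obtain
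\[
 \C(Q)=\frac{rQ}A+O(\log N),\qquad \int\frac{\de\tau}{1+m}=O(\log N).
\]
Now let $\tau$ be an equilibrium with output $Q$, and put $M=Q/A$. The first estimate gives $Q/N\to D(r/A)$, so $T_N:=tM/N\to T$. Call a firm \emph{small} if $m<R:=\log^2N$, and \emph{large} otherwise. By the second estimate, small firms produce $O(\log^3N)$, and there are $O(\log N)$ large firms. Let $\sigma=\tau/m$ count the large firms, and let $H_\ell$ be their human employment.

\textbf{Step 2: the cost of a large firm.} Consider a large firm with humans $\eta=m\nu^H$ and market share $z$, and put $\tilde m=q/A=zM$. The right side of \eqref{eq:loga} is $O(\log m/m)$, so $m-\tilde m=-m\log(a/A)+O(\log^2m/m)$. Expanding $\log L$ at $y^M$ gives
\[
 \frac{m\,c(f)}r=\tilde m+\phi+\frac tN\tilde m\log\tilde m
 +\int\bigl[g(y)-(y_*-1)\log\tilde m\bigr]\de\eta+O\Bigl(\frac{\log^2R}R\Bigr),
\]
where $g(y)=\uw/r-1-\nabla\log L(y^M)\cdot(y-y^M)$ is bounded. Define
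\[
 \kappa=\min_{0<z\le1}\Bigl\{\frac\phi z+T_N\log z\Bigr\},\qquad
 \psi(z,b)=\phi+(T_Nz-b)\log z-\kappa z,
\]
and $\beta=M+T_N\log M+\kappa=O(Q)$. With $b=\int(y_*-1)_+\de\eta\in[0,B]$, the expansion becomes
\begin{equation}\label{eq:exp}
 \frac{m\,c(f)}r=\beta z+\psi(z,b)
 +\int\bigl[g-(y_*-1)_+\log M+(1-y_*)_+\log\tilde m\bigr]\de\eta
\end{equation}
up to the same error. Summed over $O(\log N)$ firms, the errors are $o(1)$.

Define $s_N$ and $x_N$ as in the theorem, with $T_N$ in place of $T$; they converge to $s$ and $x$. Then $s_N$ is the unique minimizer defining $\kappa$, so $\psi(z,0)\ge0$ with equality only at $s_N$. Also $x_N$ is the unique minimizer of $\psi(\cdot,B)$ on $(0,1]$. For $T_N\le\phi$ this is immediate. For $T_N>\phi$, the derivative is $T_N\log(z/s_N)-B/z$, which is increasing.

\textbf{Step 3: a comparison industry.} Let $\mu_+$ be the restriction of $\mu$ to $\{y_*>1\}$, and let $\Delta\le\mu_+$ be the part of it not employed by large firms. In small firms, replace the humans with $y_*>1$ by AI. By \eqref{eq:loga}, their total output and cost change by $O(\int[1+(y_*-1)\log R]\de\Delta)$. The share $Z'$ of $Q$ that remains to be produced tends to one.

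Replace the large firms by one leader and a possibly fractional number of AI-only followers. The leader has share $\min\{x_N,Z'\}$. It employs $\mu_+$, the part of $H_\ell$ with $y_*=1$, and as much AI as it needs. The followers have share $s_N$ each and produce the rest. This industry is feasible and has output $Q$, so it costs at least as much as $\tau$. Apply \eqref{eq:exp} to both industries, and use $\tilde m\ge R/2$. For some constant $k$,
\begin{multline*}
 \int\psi(z,b)\de\sigma-\psi(x_N,B)
 +\int_{y_*<1}\bigl[(1-y_*)\log(R/2)-k\bigr]\de H_\ell\\
 +\int\bigl[(y_*-1)(\log M-k\log R)-k\bigr]\de\Delta\le o(1).
\end{multline*}
Since $H_\ell\le\mu$, dominated convergence bounds the second integral below by $-o(1)$. Put $B_\ell=\int b\de\sigma$, so that $\int(y_*-1)\de\Delta=B-B_\ell\ge0$. Since $\log R=o(\log M)$, the same argument bounds the third integral below by $\frac12(B-B_\ell)\log M-o(1)$. Hence
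\begin{equation}\label{eq:var}
 \int\psi(z,b)\de\sigma-\psi(x_N,B)+\tfrac12(B-B_\ell)\log M\le o(1).
\end{equation}

\textbf{Step 4: market shares.} Suppose $B>0$, and put $\theta=b/B\in[0,1]$. As $\psi$ is affine in $b$, the left side of \eqref{eq:var} equals
\[
 \int(1-\theta)\psi(z,0)\de\sigma
 +\int\theta\bigl[\psi(z,B)-\psi(x_N,B)\bigr]\de\sigma
 +(B-B_\ell)\Bigl[\frac{\log M}2-\frac{\psi(x_N,B)}B\Bigr].
\]
For large $N$ all three terms are nonnegative, so each tends to zero. The third gives $\int\theta\de\sigma\to1$.

The functions $\psi(z,0)/z$ and $\psi(z,B)-\psi(x_N,B)$ converge locally uniformly on $(0,1]$ and diverge at zero uniformly in $N$. Their limits vanish only at $s$ and at $x$, respectively. So they are eventually bounded away from zero outside any neighborhood of those points. It follows that the measure $\theta\sigma$ concentrates at $z=x$, with mass tending to one. Since $\int z\de\sigma\to1$, the measure $(1-\theta)z\sigma$ has mass tending to $1-x$, and it concentrates at $z=s$. Small firms have a vanishing share, so
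\[
 \HHI=\int\theta z^2\de\sigma+\int(1-\theta)z^2\de\sigma+o(1)\longrightarrow x^2+(1-x)s .
\]
If $B=0$, then $x=s$, and \eqref{eq:var} reads $\int\psi(z,0)\de\sigma\le o(1)$. So $z\sigma$ concentrates at $s$ and $\HHI\to s$, which is the same formula.
\end{proof}

\end{document}
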